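# Thermoconvection in magnetized ferrofluids: Exact results for plates of arbitrary heat conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of convection in a vertically magnetized ferrofluid between rigid plates of arbitrary conductivity and thickness is treated analytically. Continuity of the induction requires a wall temperature term in the magnetic boundary condition. With this term, any field keeps the critical wave number away from zero, even between insulating plates. The crossover between thermal and magnetic wave number selection is obtained in closed form, together with the Ginzburg–Landau coefficients. The stationary threshold increases strictly with the plate conductivity, and in strong fields the threshold and wave number become independent of the plates to leading order. For heating from below the onset is proved to be stationary for all fields, plates, and Prandtl numbers. For heating from above, exchange of stabilities is shown to fail at fixed wave number.

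## I. Introduction

Finlayson [1] showed that a vertical magnetic field promotes convection in a ferrofluid layer. To come closer to the experiments of Schwab et al. [2], Recktenwald and Lücke [3] included plates of finite heat conductivity. They found numerically that the onset is stationary, that threshold and wave number fall with the conductivity, and that the threshold is nearly linear in the magnetic Rayleigh number. Other thermal boundary conditions have since been treated by Galerkin and perturbation methods [4], and short waves between perfect conductors by asymptotic expansions [5]. Oscillations are easily excluded for idealized free boundaries [1,6]. For rigid ones there are bounds on complex growth rates in related models [7], but we know of no general proof.

Here we correct the magnetic boundary condition printed in [3] and derive results that cover all conductivities and all field strengths.

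The layer has height $d$ and lies between two equal nonmagnetic plates of thickness $\delta d/2$, with $0<\delta\le\infty$. The plate-to-fluid ratio of heat conductivities is $\zeta\in[0,\infty]$, and that of heat capacities per volume is $c_P$. With the conductive temperature difference $\Delta T_F$ across the fluid, the control parameters are

$$Ra=\frac{\alpha_T g d^3\Delta T_F}{\kappa\nu},\qquad N=\frac{\mu_0K^2d^2\Delta T_F^2}{\kappa\eta\mu},\qquad \mu=1+\chi\ge1 .$$

Here $\alpha_T$ is the expansion coefficient, $\kappa$ the thermal diffusivity, $\nu$ and $\eta$ the kinematic and dynamic viscosities, $K$ the pyromagnetic coefficient, and $\chi$ the susceptibility. The Prandtl number is $\sigma=\nu/\kappa$. Negative $Ra$ means heating from above.

## II. Equations and boundary conditions

We use the model and the thermal diffusion units of [3]. The deviations from the conductive state in $|z|<1/2$ obey

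$$\begin{aligned}
\sigma^{-1}(\partial_t+\mathbf v\cdot\nabla)\mathbf v&=-\nabla p+\nabla^2\mathbf v+Ra\,\theta\,\mathbf e_z+N\psi\,(\mathbf e_z-\nabla\theta),\qquad\nabla\cdot\mathbf v=0,\\
(\partial_t+\mathbf v\cdot\nabla)\theta&=\nabla^2\theta+w,\\
\nabla^2\Phi&=\partial_z\theta,\qquad \psi=\theta-\partial_z\Phi .
\end{aligned}\tag{2.1}$$

The velocity is $\mathbf v=(\mathbf u,w)$, $\Phi$ is the magnetic potential, and $-\mu\psi$ is the vertical induction. We consider modes proportional to $e^{\lambda t+ikx}$ with $k>0$. A prime denotes $\partial_z$ on fields.

The outer faces of the plates are isothermal. Solving the heat equation in the plates gives $\theta'\pm b(\lambda)\theta=0$ at $z=\pm1/2$, where

$$b(\lambda)=\zeta\tilde k\coth(\tilde k\delta/2),\qquad \tilde k^2=k^2+c_P\lambda/\zeta .\tag{2.2}$$

The cases $\zeta=0$ and $\zeta=\infty$ mean $\theta'=0$ and $\theta=0$. If the plate temperature $\tilde\theta$ equals 1 at the wall, then

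$$b(\lambda)=\int_{\rm plate}\left[\zeta|\tilde\theta'|^2+(\zeta k^2+c_P\lambda)|\tilde\theta|^2\right]dz .$$

By Dirichlet's principle, $b$ is nondecreasing for real $\lambda\ge0$, and for $\operatorname{Re}\lambda\ge0$

$$\operatorname{Re}b(\lambda)\ge b(\operatorname{Re}\lambda),\qquad \operatorname{Im}b(\lambda)\operatorname{Im}\lambda\ge0 .\tag{2.3}$$

Outside the fluid the potential decays as $e^{-k|z|}$. Continuity of $\Phi$ and of the normal induction gives

$$\mu(\Phi'-\theta)\pm k\Phi=0\qquad\text{at } z=\pm\tfrac12 .\tag{2.4}$$

This is the standard matching condition; see, e.g., Eq. (4.7) of [6]. Reference [3] states instead $\mu\varphi'\pm k\varphi=0$ for the field $\varphi=\Phi'$. Even when read as a condition on $\Phi$, that agrees with (2.4) only if $\theta$ vanishes at the wall. For a $z$-independent $\theta$ it gives $\psi=\theta$, whereas continuity of the induction forces $\psi\to0$ as $k\to0$.

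Put $L=k^2-\partial_z^2$, $m=\mu k$, and $s=\lambda/\sigma$. Since $\psi'=-k^2\Phi$, the linear problem is

$$\begin{gathered}
L(L+s)w=k^2(Ra\,\theta+N\psi),\qquad (L+\lambda)\theta=w,\qquad L\psi=k^2\theta,\\
w=w'=\theta'\pm b\theta=\psi'\pm m\psi=0\qquad\text{at }z=\pm\tfrac12 .
\end{gathered}\tag{2.5}$$

The vertical vorticity decouples and decays. We write $\psi=Q\theta$; the operator $Q$ is symmetric, has a positive kernel, and has norm at most 1. We write $S_s$ for the inverse of $L(L+s)$ with no-slip conditions.

Even and odd modes are treated separately on $[0,1/2]$. There $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ product and norm, $\|f\|_1^2=\|f'\|^2+k^2\|f\|^2$, and $f_*=f(1/2)$.

## III. Linear analysis

Let $N>0$. Define $Ra_s(k)$ as the smallest real $Ra$ for which $\lambda=0$ is an eigenvalue. Let $Ra_c$ be its minimum over $k$ and $k_c$ any minimizer; their existence is shown below. The plates enter only through $b=b(0)=\zeta k\coth(k\delta/2)$. Oscillatory modes are discussed in Sec. V.

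**Result 1 (all fields and plates).** *$Ra_s(k)$ is strictly increasing in $b\in[0,\infty]$, and*

$$720+k^4-N+\frac{\pi^2N}{(k+7)^2}\ \le\ Ra_s(k)\ \le\ \frac{\ell^3}{k^2}-\frac{Nk^2}{\ell}.\tag{3.1}$$

*The upper bound holds with $\ell=k^2+9\pi^2$. For $k\ge C$ it also holds with $\ell=k^2+\pi^2+C/k$, where $C$ is an absolute constant.*

**Result 2 (strong fields).** *Let $k_N=(\pi^2N/2)^{1/6}$. As $N\to\infty$, uniformly in $\zeta$, $\delta$, and $\mu$,*

$$Ra_c=-N+3k_N^4+O(k_N^3),\qquad k_c=k_N+O(k_N^{1/2}).\tag{3.2}$$

**Result 3 (no long-wave onset).** *There is a constant $c_0>0$, depending only on $\mu$, such that $k_c\ge c_0\min(N,N^{1/6})$ for all plates.*

**Result 4 (weak fields and poor conductors).** *Put*

$$\alpha=\frac{17}{462},\qquad k_M=\frac{77N}{8160\,\mu},\qquad \beta(k)=\frac{\zeta\coth(k\delta/2)}{k},$$

*and let $\hat k$ minimize the strictly convex function*

$$F(k)=2\beta(k)+\alpha\,(k^2-2k_Mk).\tag{3.3}$$

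*Let $\hat k\to0$ at fixed $\mu$, with $N$, $\zeta$, and $\delta$ otherwise arbitrary. Then $k_c$ is unique, and*

$$k_c=\hat k+O(\hat k^2),\qquad Ra_c=720\,[1+F(\hat k)+O(\hat k^3)].\tag{3.4}$$

*A scalar dispersion relation.* Problem (2.5) is not self-adjoint in general, because $\theta$ and $\psi$ obey different boundary conditions. We expand all fields in the orthonormal eigenfunctions $\phi_n$ of $L$ with the magnetic condition $(\phi'+m\phi)_*=0$. Their eigenvalues and weights are

$$a_n=k^2+p_n^2,\qquad \rho_n=\phi_{n*}^2=\frac{4p_n^2}{p_n^2+m^2+2m},\qquad n=1,2,\dots$$

For even modes $(2n-2)\pi<p_n<(2n-1)\pi$. For odd modes $(2n-1)\pi<p_n<2n\pi$.

Green's formula reads $(Lf)_n=a_nf_n-\phi_{n*}(f'+mf)_*$. Introduce the wall data $j=(\theta'+m\theta)_*$ and $y=((Lw)'+mLw)_*$, and the polynomials

$$G(a)=k^2Ra\,a+k^4N,\qquad P(a)=a^2(a+\lambda)(a+s)-G(a).$$

Then (2.5) gives, at $a=a_n$,

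$$P\theta_n=\phi_{n*}[a^2(a+s)j+ay],\qquad Pw_n=\phi_{n*}[Gj+a(a+\lambda)y].\tag{3.5}$$

The series converge in $H^1$, and hence at the wall. Conversely, if no $P(a_n)$ vanishes, they solve (2.5) as soon as $w_*=0$ and $j=(m-b)\theta_*$. Write

$$I[f]=\sum_n\rho_n\frac{f(a_n)}{P(a_n)},\qquad U=I[a],\qquad V=I[a(a+\lambda)].$$

The condition $w_*=0$ is $I[G]j+Vy=0$. For $V\ne0$ the dispersion relation is therefore

$$Z:=I[a^2(a+s)]-\frac{U\,I[G]}{V}=\frac1{m-b}.\tag{3.6}$$

Now take $\lambda=s=0$ and parametrize $Ra=\ell^3/k^2-Nk^2/\ell$. As $\ell$ runs over $(0,\infty)$, $Ra$ increases through all real values. With $c=Nk^4/\ell$,

$$P=(a-\ell)\tilde P,\qquad \tilde P=a(a^2+a\ell+\ell^2)+c>0 .$$

The sums $J_i=\sum_n\rho_na_n^i/\tilde P(a_n)$, $i=0,1,2$, are positive, and

$$V=\ell U+J_1,\qquad I[a^3]=\ell V+J_2,\qquad I[G]=\ell^3U-cJ_0 .$$

Substitution in (3.6) yields

$$Z=\mathcal A-\frac{\mathcal B}{V},\qquad \mathcal A=2\ell J_1+J_2+\frac{cJ_0}{\ell},\qquad \mathcal B=J_1\Big(\ell J_1+\frac{cJ_0}{\ell}\Big).\tag{3.7}$$

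Since $0<\mathcal B<\mathcal AJ_1$,

$$U>0\quad\text{implies}\quad V>J_1\ \text{ and }\ Z>0.\tag{3.8}$$

Equation (3.7) also covers the exceptional points. At $V=0$ the determinant for $(j,y)$, namely $V-(m-b)(\mathcal AV-\mathcal B)$, vanishes only for $b=m$. At $\ell=a_n$, Eq. (3.5) forces $y=-\ell^2j$, so that

$$\theta=j\sum_i\phi_{i*}\frac{a_i(a_i+\ell)}{\tilde P(a_i)}\phi_i+x\phi_n,\qquad w=-j\sum_i\phi_{i*}\frac{\ell^2a_i+c}{\tilde P(a_i)}\phi_i+\ell x\phi_n$$

with a free constant $x$. Imposing $w_*=0$ gives $\theta_*=\mathcal Aj$, that is, $Z=\mathcal A$.

*Monotonicity in $b$.* Each term of $V$ increases with $Ra$ between its poles. So $V$ rises from $-\infty$ to $+\infty$ on $a_1<\ell<a_2$ and has exactly one zero $\ell_0$ there. By (3.7) and (3.8):

- On $(0,\ell_0)$, $Z$ is continuous and positive, and it tends to $+\infty$ at $\ell_0$.
- On $(\ell_0,a_2]$, $Z$ is continuous and runs from $-\infty$ to a positive value.

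Moreover $Z\to0$ as $\ell\to0$. Indeed, $q^6=-k^2Ra$ then tends to infinity and $P(a_n)\asymp a_n(a_n^3+q^6)$. This gives $I[a^i]\asymp q^{2i-7}$ for $i=1,2,3$ and $|I[G]|\le q^6U$, so $Z=O(1/q)$.

As $b$ grows from 0 to $m$, the right side of (3.6) increases from $1/m$ to $+\infty$. As $b$ grows further, it increases from $-\infty$ to 0. Hence the first solution $\ell$ exists, lies below $a_2$, and is strictly increasing in $b$. This holds for both parities, and so for $Ra_s$.

*Upper bound.* For even modes $a_2<k^2+9\pi^2$, which gives the first bound. For the second, take $\ell=a_1+x$ with $0<x\le1$. We have $a/P=f(a)/(a^3-\ell^3)$, where

$$f(a)=\Big[1+\frac{c}{a(a^2+a\ell+\ell^2)}\Big]^{-1}$$

is increasing. Therefore

$$\frac{U}{f(\ell)}\ge\sum_n\frac{\rho_n}{a_n^3-\ell^3}\ge-\frac{\rho_1}{3k^4x}+\sum_{n\ge2}\frac{\rho_n}{a_n^3}.$$

For $p_n\le k\le m$ one has $\rho_n\ge\rho_1p_n^2/(2\pi^2)$ and $a_n\le2k^2$. For large $k$ the last sum thus exceeds a positive absolute constant times $\rho_1k^{-3}$. Hence $U>0$ at $x=C/k$. By (3.8) this $\ell$ lies beyond the first solution for every $b$. Since $a_1<k^2+\pi^2$, the bound follows.

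*Lower bound.* By monotonicity it suffices to take $b=0$. We allow $\lambda=i\omega$ for later use. Multiply the first equation of (2.5) by $\bar w$, insert the other two, and take real parts:

$$(Ra+N)\|\theta\|_1^2=k^{-2}\|Lw\|^2+NE,\qquad E=\|\theta'\|^2+m\operatorname{Re}(\bar\theta_*\psi_*).\tag{3.9}$$

For the viscous term we use norms over the whole layer. Let $L_0$ be $L$ with Neumann conditions, and let $w_0$ be the mean of $w$. From $\|\theta\|_1^2=\operatorname{Re}\langle\theta,w\rangle$ we get $\|\theta\|_1^2\le\langle w,L_0^{-1}w\rangle$. The Neumann spectrum and Wirtinger's inequality for periodic functions give

$$k^2\langle w,L_0^{-1}w\rangle\le\min\Big\{\|w\|^2,\ |w_0|^2+\frac{k^2}{4\pi^4}\|w'\|^2\Big\}.$$

Among no-slip profiles of unit mean, $\|w''\|^2$ has its minimum 720 at

$$\Pi(z)=30\,(z^2-\tfrac14)^2 .$$

Since $4\pi^4>360$,

$$\|Lw\|^2=\|w''\|^2+2k^2\|w'\|^2+k^4\|w\|^2\ge(720+k^4)\,k^2\|\theta\|_1^2 .\tag{3.10}$$

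For $E$ we return to the half layer. Let $e(z)$ be $\cosh kz$ or $\sinh kz$ according to parity, scaled so that $e_*=1$. Put $t=e'_*=\|e\|_1^2$ and $\hat m=m/(m+t)$. Testing $L\psi=k^2\theta$ with $e$ gives $(m+t)\psi_*=t\theta_*-\langle e',\theta'\rangle$. Thus

$$E=\|\theta'\|^2+\hat m\left[t|\theta_*|^2-\operatorname{Re}\big(\bar\theta_*\langle e',\theta'\rangle\big)\right]\ge\tfrac12\|\theta'\|^2 .$$

The function $\vartheta=\theta-\theta_*[1-\frac{\hat m}2(1-e)]$ vanishes at the wall. Completing the square and using Poincaré's inequality give

$$E\ge\|\vartheta'\|^2+\tfrac34\hat mt|\theta_*|^2,\qquad \|\theta\|\le\frac{\|\vartheta'\|}{\pi}+\frac{|\theta_*|}{\sqrt2}.$$

Hence $\|\theta\|^2\le E\,[\pi^{-2}+2/(3\hat mt)]$. Since $t\ge k\tanh(k/2)$ and $m\ge k$, we have $k^2/(\hat mt)=k^2/t+k^2/m\le2k+2$. It follows that

$$\|\theta\|_1^2\le E\Big[2+\frac{k^2}{\pi^2}+\frac43(k+1)\Big]\le E\,\frac{(k+7)^2}{\pi^2}.\tag{3.11}$$

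Equations (3.9)–(3.11) complete the proof of Result 1.

Neutral parameter values form a closed set, so $Ra_s$ is lower semicontinuous in $k$. It diverges as $k\to\infty$. The next two arguments exclude small $k$, so the minimum is attained.

*Strong fields.* The upper bound at $k=k_N$ gives $Ra_c+N\le3k_N^4+O(k_N^3)$. By the lower bound, any $k$ that does as well is $O(k_N)$. With $x=(k+7)/k_N$, it satisfies

$$\frac{Ra_s+N}{k_N^4}\ge x^4+\frac2{x^2}-O(k_N^{-1})\ge3+(x^2-1)^2-O(k_N^{-1}).$$

This proves Result 2.

*Long waves.* Fix $\mu$, and let $N$ and $Ra$ be bounded. By (3.1) this includes $Ra=Ra_c$. A stationary mode obeys $L\theta=k^2S_0(Ra+NQ)\theta$, so

$$\|\theta'\|^2+b|\theta_*|^2=O(k^2)\|\theta\|^2 .$$

For small $k$ the mode is therefore nearly constant, hence even, and $\beta=b/k^2$ is bounded. Write $\theta=1+k^2\Xi$ with $\Xi$ of zero mean. Then

$$-\Xi''+\theta=S_0(Ra+NQ)\theta,\qquad \Xi'(0)=0,\qquad\Xi'_*=-\beta\theta_* .\tag{3.12}$$

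On even functions $Q$ has the kernel

$$Q(z,\tilde z)=\frac{k\cosh kz_<\,\left[\cosh k(\frac12-z_>)+\mu\sinh k(\frac12-z_>)\right]}{\sinh(k/2)+\mu\cosh(k/2)},$$

where $z_<$ and $z_>$ are the smaller and larger of $z,\tilde z$. It is analytic at $k=0$, and $Q1=k/(2\mu)+O(k^2)$. This term, linear in $k$, is what selects a finite wavelength. Also $S_01=\Pi/720+O(k^2)$.

At $k=0$, (3.12) is a uniquely solvable linear problem for $(\Xi,Ra)$. The implicit function theorem continues its solution analytically in $(k,\beta,N)$, uniformly for bounded $\beta$ and $N$. Every stationary mode considered has bounded $\Xi$ and solves the $k=0$ problem up to $O(k)$, so it lies on this branch. Integrating (3.12) over the layer gives

$$\frac{Ra}{720}=1+2\beta-2\alpha k_Mk+k^2h(k,\beta,N),\qquad 2\alpha k_M=\frac{N}{1440\mu},\tag{3.13}$$

with $h$ analytic.

For $\beta=N=0$, $Ra$ is a stationary value of $\|Lw\|^2/(k^2\langle w,L_0^{-1}w\rangle)$. Its $k^2$ term may therefore be evaluated at $w=\Pi$:

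$$h(0,0,0)=\frac1{360}\int_{-1/2}^{1/2}\Pi'^2dz-\int_{-1/2}^{1/2}\Big[\int_0^z(\Pi-1)\Big]^2dz=\frac1{21}-\frac5{462}=\alpha .$$

Direct differentiation shows

$$\beta\le-k\beta_k\le2\beta,\qquad 0\le k^2\beta_{kk}\le6\beta .$$

For given plates, the $k$ derivative of (3.13) is

$$[2+O(k^2)]\,\beta_k-2\alpha k_M+2kh+O(k^2).\tag{3.14}$$

This is negative for $k\le c_0N$ if $c_0$ is small. Since $\beta$ decreases, the branch through any such $k$ continues to $k=c_0N$ with decreasing $Ra$. This proves Result 3 for bounded $N$, and Result 2 supplies the large values.

For Result 4, the equation $F'(\hat k)=0$ gives $k_M\le\hat k$ and $\beta(\hat k)\le\alpha\hat k^2$. Hence $Ra_c\le720+O(\hat k^2)$. Then (3.1) gives $k_c\to0$, and (3.13) gives $\beta(k_c)\to0$.

At $k_c$ the expression (3.14) vanishes. Its first two terms are nonpositive, so $N=O(k_c)$ and $\beta(k_c)=O(k_c^2)$. Consequently $F'(k_c)=O(k_c^2)$. Since $F''\ge2\alpha$, we get $k_c=\hat k+O(\hat k^2)$. On $[\hat k/2,2\hat k]$ the second derivative of (3.13) is $F''+O(\hat k)>0$. This gives uniqueness and (3.4).

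*Special cases and comparison.* For insulating plates and $N\to0$,

$$k_c=\frac{77N}{8160\mu}+O(N^2),\qquad Ra_c=720-\frac{77N^2}{32640\mu^2}+O(N^3).\tag{3.15}$$

For poor conductors the leading-order wave number solves

$$k_c^2(k_c-k_M)=\frac{462}{17}\,\zeta\quad(\delta=\infty),\qquad k_c^3(k_c-k_M)=\frac{1848}{17}\,\frac\zeta\delta\quad(\delta\text{ fixed}).\tag{3.16}$$

At $k_M=0$ these reduce to the known $\zeta^{1/3}$ and $\zeta^{1/4}$ laws for ordinary fluids [8,9]. A related magnetic long-wave problem, with concentration in place of temperature, arises in Soret convection [10].

The linear dependence of $Ra_c$ on $N$ fitted in [3] does not extend to poor conductors, since (3.15) starts quadratically. The boundary condition printed there would give $Ra+N=720$ for $\zeta=0$ and $k\to0$.

The strong influence of the plates on $k_c$ reported in [3] also has a limited range. By (3.2), the ratio of the critical wave numbers for any two kinds of plates tends to 1 as $N\to\infty$. The short-wave regime itself is known for perfect conductors [5]. Result 2 adds the proof, the error bounds, and the uniformity in the plates.

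## IV. Weakly nonlinear analysis

In the regime of Result 4 the amplitude equation can be found in closed form. Put $\epsilon=(Ra-Ra_c)/720$ and $k=k_c$. Take two perpendicular sets of rolls with amplitudes $A$ and $B$, normalized so that the volume average of $w\theta$ is $|A|^2+|B|^2$. The usual amplitude expansion has the form

$$\tau_0\partial_tA=\left[\epsilon+\xi_0^2\partial_x^2-\gamma|A|^2-\gamma_\perp|B|^2\right]A,\tag{4.1}$$

with a corresponding equation for $B$. For fixed $\sigma$ and $\mu$ its coefficients are

$$\begin{gathered}
\tau_0=\frac{1+2\,\partial_\lambda b(0)}{k^2}\,[1+O(k^2)],\qquad \xi_0^2=\alpha+\beta_{kk}+O(k),\\
\gamma=\frac{15}7+O(k^2),\qquad\gamma_\perp=\frac{10}7+O(k^2).
\end{gathered}\tag{4.2}$$

The coefficient $\xi_0^2$ is half the second derivative of (3.13). To obtain $\tau_0$, restore $\lambda$ in (3.12). This adds $\lambda\theta/k^2$ on the left and replaces $\beta$ by $b(\lambda)/k^2$ and $S_0$ by $S_{\lambda/\sigma}$. Differentiating the integrated equation gives $\tau_0=\partial_\lambda Ra/720$ as stated.

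For the cubic terms we follow the long-wave method of [9] and estimate the magnetic contributions. Recall that $N=O(k)$ and $b=O(k^4)$. Let $\Theta(x,y)$ be the planform and $\nabla_h$ the horizontal gradient. At first order in the amplitude, up to relative errors $O(k^2)$,

$$\theta_1=\Theta,\qquad w_1=k^2\Pi\,\Theta,\qquad \mathbf u_1=\Pi'\nabla_h\Theta ,$$

and $N\psi_1=O(k^2)$.

At second order $\theta_2$ and $w_2$ are odd in $z$, so they do not resonate with the slow even mode. The inertial and Kelvin forces are $O(k^3)$ horizontally and $O(k^4)$ vertically. Their horizontal parts are combinations of $\nabla_h\Theta^2$ and $\nabla_h|\nabla_h\Theta|^2$ and generate no vertical vorticity. Hence $w_2=O(k^4)$, and $\mathbf u_2=O(k^3)$ has zero depth average. The heat equation and its wall condition give

$$\partial_z\theta_2=\Pi\,|\nabla_h\Theta|^2+O(k^4).$$

At third order the nonlinear forces are $O(k^5)$ horizontally and $O(k^4)$ vertically. They drive a vertical velocity $O(k^6)$. After the velocity is eliminated, the adjoint null vector of the temperature equation is $1+O(k^2)$. The solvability condition therefore involves the depth average of the advection term,

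$$\nabla_h\cdot\int(\mathbf u_1\theta_2+\mathbf u_2\theta_1)\,dz=-\Big(\int\Pi^2dz\Big)\nabla_h\cdot(|\nabla_h\Theta|^2\nabla_h\Theta)+O(k^6).$$

Since $\int\Pi^2dz=10/7$, a steady pattern requires the critical Fourier components of

$$k^2\epsilon\,\Theta+\frac{10}7\nabla_h\cdot(|\nabla_h\Theta|^2\nabla_h\Theta)$$

to vanish, up to relative errors $O(k^2)$. Insert $\Theta=(Ae^{ikx}+Be^{iky}+\text{c.c.})/(\sqrt2k)$. The result is $\epsilon A=\frac57(3|A|^2+2|B|^2)A$, which completes (4.2).

The bifurcation is thus supercritical. Since $\gamma_\perp<\gamma$, the amplitude equations select squares over rolls, as for ordinary fluids [9]. The field sets the size of the squares and lowers the coherence length. By (3.16), to leading order,

$$\xi_0^2=\alpha\Big(3-\frac{2k_M}{k_c}\Big)\quad(\delta=\infty),\qquad \xi_0^2=\alpha\Big(4-\frac{3k_M}{k_c}\Big)\quad(\delta\text{ fixed}).$$

## V. Prandtl number dependence

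The stationary threshold does not involve $\sigma$. We now ask whether an oscillatory mode can come first for some Prandtl number.

**Result 5 (heating from below).** *Let $Ra\ge0$ and $N\ge0$, with any $k$, $\sigma$, $\mu$, and plates. If (2.5) has a nonreal eigenvalue with $\operatorname{Re}\lambda\ge0$, it also has a real eigenvalue larger than $\operatorname{Re}\lambda$. The onset is therefore stationary.*

*In particular, let $N_1=\inf\{N:Ra_c(N)\le0\}$, which is at least 720. For $0<N<N_1$ the conductive state is linearly stable for $0\le Ra<Ra_c$ and unstable for $Ra>Ra_c$.*

**Result 6 (heating from above).** *Fix $k$, $\mu$, and plates with*

$$\zeta\coth(k\delta/2)<\mu .\tag{5.1}$$

*For every sufficiently negative $Ra$ there is a $\sigma_0>0$ with the following property. If $\sigma<\sigma_0$ and $N$ is raised from zero, the first instability at wave number $k$ is oscillatory.*

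*Proof of Result 5.* We use positive operators, an approach to exchange of stabilities due to Weinberger and developed by Herron [11]. Factorizations of the steady no-slip operator were used by Yudovich [12]. We need a comparison principle for complex $s$.

Fix a parity, let $e$ be as in Sec. III, and let $w=S_sf$. The Wronskian $Y=e'w-ew'$ satisfies $Y'=eLw$. Multiplying $L(L+s)w=f$ by $e$ and integrating from 0 to $z$ gives

$$-Y''+\frac{2e'}eY'+sY=\int_0^zef,\qquad Y(0)=Y(\tfrac12)=0,\qquad w=e\int_z^{1/2}\frac{Y}{e^2}.\tag{5.2}$$

This is a second-order problem, so the maximum principle applies. For real $s\ge0$ it shows that $S_s$ has a positive kernel that is nonincreasing in $s$. For $\operatorname{Re}s\ge0$, the modulus $|Y|$ is a subsolution of (5.2) with $\operatorname{Re}s$ and $|f|$ in place of $s$ and $f$. Hence

$$|S_sf|\le S_{\operatorname{Re}s}|f| .\tag{5.3}$$

Write $\theta=H_\lambda w$ for the solution of the heat equation in (2.5), and let $\lambda=x+i\omega$ with $x\ge0$. Where $\theta=|\theta|e^{i\Psi}\ne0$,

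$$-|\theta|''+(k^2+x+\Psi'^2)|\theta|=\operatorname{Re}(e^{-i\Psi}w)\le|w| .$$

Together with (2.3) this gives $|\theta|\le H_x|w|$. Suppose equality holds everywhere and $w\not\equiv0$. Then $\theta$ has no interior zero, $\Psi$ is constant, and $e^{-i\Psi}w$ is real. The imaginary part of the heat equation then forces $\omega=0$.

For $Ra=N=0$ all modes decay. Otherwise

$$\mathcal K(x)=k^2H_xS_{x/\sigma}(Ra+NQ)$$

is compact and has a positive kernel. By Jentzsch's theorem, its spectral radius $r(x)$ is an eigenvalue with positive direct and adjoint eigenfunctions. The function $r$ is continuous, strictly decreasing in $x$, and strictly increasing in $Ra$ and $N$. It tends to 0 as $x\to\infty$.

An eigenmode satisfies $|\theta|\le\mathcal K(x)|\theta|$, and equality is impossible if $\omega\ne0$. Pairing with the adjoint eigenfunction gives $r(x)\ge1$, strictly if $\omega\neq0$. In that case $r(x_1)=1$ for some $x_1>x$, and $x_1$ is a real eigenvalue of (2.5).

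Stability is thus decided by the sign of $r(0)-1$. Let $N<N_1$. The path from the origin of the $(Ra,N)$ plane to $(0,N)$, and from there to any $Ra<Ra_c$, meets no neutral point, so $r(0)<1$ along it. At $Ra_c$ and $k_c$ we have $r(0)=1$ in one parity, and $r(0)>1$ beyond. ∎

*Proof of Result 6.* Let $a_1$ and $\rho_1$ refer to the lowest even mode. Put

$$q^6=-k^2Ra,\qquad k^4N=q^6\bar a,\qquad \bar a=a_1-X/q^2,$$

so that $G=-q^6(a-\bar a)$. Fix $X_0>0$. The range $X_0\le X\le q^2a_1$ corresponds to an interval $0\le N\le N_2$, with $N_2$ attained at $X=X_0$.

For the moment treat $\lambda$ and $s$ in (3.6) as independent. Set $\lambda=0$ and $s=\Sigma q^2$ with $\Sigma\ge0$ fixed, and let $q\to\infty$. For $n\ge2$ we have $a_n-\bar a\asymp a_n$ uniformly in $X$. Also $\rho_n\to4$ and $p_n=2\pi n+O(1)$. The sums over $n\ge2$ are therefore Riemann sums, and dominated convergence gives

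$$\sum_{n\ge2}\frac{\rho_na_n^i}{P(a_n)}=q^{2i-7}\Big[\frac2\pi K_{i-1}(\Sigma)+o(1)\Big]\quad(i=1,2,3),\qquad K_i(\Sigma)=\int_0^\infty\frac{x^{2i}\,dx}{x^6+\Sigma x^4+1}.$$

For the first term, $P(a_1)=q^4X+O(q^2)$. Altogether

$$\begin{aligned}
U&=q^{-4}\Big[\frac{a_1\rho_1}X+o(1)\Big], & V&=q^{-3}\Big[\frac2\pi K_1+o(1)\Big],\\
I[G]&=-q\Big[\frac2\pi K_0+o(1)\Big], & I[a^2(a+s)]&=O(q^{-1}).
\end{aligned}$$

Hence, uniformly in $X$,

$$Z=\frac{a_1\rho_1}{X}\,\frac{K_0(\Sigma)}{K_1(\Sigma)}+o(1).\tag{5.4}$$

All odd eigenvalues of $L$ exceed $a_1$, so for odd modes the same estimates give $Z=O(1/q)$.

At $\Sigma=0$ we have $K_0=\pi/3$ and $K_1=\pi/6$, with ratio 2. As $\Sigma\to\infty$, rescaling $x$ by $\Sigma^{-1/4}$ shows $K_0/K_1\sim\Sigma^{1/2}$. Choose $\Sigma_1$ with $K_0/K_1>3$. Condition (5.1) says $b(0)<m$, so we may take $X_0=3a_1\rho_1[m-b(0)]$. For every sufficiently large $q$, (5.4) then has two consequences:

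1. At $s=0$, $Z<1/[m-b(0)]$ for both parities and all $0\le N\le N_2$. Thus $\lambda=0$ is never an eigenvalue on this interval.
2. At $N=N_2$ and $s=\Sigma_1q^2$, the even $Z$ exceeds $1/[m-b(0)]$.

Fix such a $q$, take $N=N_2$, and restore $\lambda=\sigma s$. All $P(a_n)$ and $V$ are positive. For small $\sigma$, the function $Z-1/[m-b(\sigma s)]$ is therefore continuous on $0\le s\le\Sigma_1q^2$ and changes sign. So there is a positive eigenvalue at $N=N_2$.

At $N=0$ any eigenmode satisfies

$$\|Lw\|^2+\operatorname{Re}s\,\|w\|_1^2+q^6\left(\|\theta\|_1^2+\operatorname{Re}\lambda\,\|\theta\|^2+\operatorname{Re}b\,|\theta_*|^2\right)=0,$$

which excludes $\operatorname{Re}\lambda\ge0$. For $N\le N_2$ the eigenvalues in this half plane are bounded, because (2.3) gives $|\lambda|\,\|\theta\|\le\|w\|\le\text{const}\,\|\theta\|$. They are zeros of an analytic determinant and depend continuously on $N$. An eigenvalue must therefore cross the imaginary axis between $N=0$ and $N=N_2$. By the first consequence above, every crossing has nonzero frequency. ∎

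For thick plates, (5.1) reads $\zeta<1+\chi$. Finlayson's conclusion that oscillatory instability cannot occur [1] therefore does not carry over to such plates heated from above. The particle diffusion invoked in [6] is not needed for this effect.

Result 6 concerns a given wave number. It does not assert that the oscillation precedes the stationary short waves of Result 2. For $\zeta=0$, Eqs. (3.9)–(3.11) also cover marginal oscillatory modes, so by continuity no mode grows below the lower bound in (3.1). Whether the first instability over all wave numbers is always stationary for $Ra<0$ remains open.
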